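\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\it #1:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\surv}{\{\mathrm{survival}\}}

\begin{document}

\begin{center}
{\large\bf Localization for Linear Systems by a Second Moment Argument}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Nagahata and Yoshida proved two localization theorems for a class of
linear particle systems on $\zd$ that includes the binary contact path
process and the potlatch process. The first identifies slow growth with
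divergence of the integrated replica overlap. The second gives
conditions under which the overlap of a surviving population exceeds a
fixed level for an infinite amount of time. We give a short proof of both
theorems under the original hypotheses. Its point is that the normalized
total mass is bounded in $L^2$ as long as the overlap has spent a bounded
amount of time above that level, which is incompatible with slow growth.
\end{abstract}

\tableofcontents

\section{Introduction}

For $\xi,\zeta:\zd\to\mathbb{R}$, put $|\xi|=\sum_x|\xi_x|$,
$\langle\xi,\zeta\rangle=\sum_x\xi_x\zeta_x$ and
$\|\xi\|=\langle\xi,\xi\rangle^{1/2}$. Convolution is denoted by $*$, and
the unit mass at $x$ by $\delta_x$. An inclusion or equality of events
holds ``a.s.'' if it holds up to a null set. Constants are deterministic.

\medskip
In a linear system \cite[Chapter IX]{Lig85}, each site of $\zd$ carries a
non-negative mass, and the masses are updated by random linear maps at
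Poisson times. The total mass may keep pace with its expectation (regular
growth) or fall behind it (slow growth). For the class defined below,
Nagahata and Yoshida showed that this dichotomy is reflected in the shape
of the population. It spreads diffusively under a second moment condition
\cite{NY09}, and it localizes when growth is slow \cite{NY10}. Their
localization results have predecessors for directed polymers
\cite{CH02,CSY03,CH06} and for linear evolutions in discrete time
\cite{Yo10}.

The purpose of this note is to prove the two theorems of \cite{NY10} more
simply. The original proof follows a scheme of Carmona and Hu
\cite{CH02,CH06}, versions of which are also used in the later work of
Junk \cite{Ju22} and of Junk and Lacoin \cite{JL24} on polymers. One
studies a quadratic functional of the population \emph{divided by its
total mass}. The division creates higher order terms in the drift, which
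must be estimated, and the martingale part must then be controlled
through its quadratic variation.

Here the quadratic functional is evaluated on the population itself, where
its drift is given by an exact formula. This formula yields a second moment
bound, and both theorems follow from one criterion
(Lemma \ref{criterion}), proved by optional stopping and the
Cauchy--Schwarz inequality.

\subsection{The model}

Let $K=(K_x)_{x\in\zd}$ be a random vector with non-negative, uniformly
bounded entries, which vanish outside a deterministic finite set. Write
\[
k_x=E[K_x],\qquad \kappa=|k|-1,\qquad \sigma^2=E[(|K|-1)^2],
\]
and fix a constant $b$ with $|K|+1\le b$. As in \cite{NY10}, the standing
assumptions are that $\{x: k_x\neq0\}$ spans $\mathbb{R}^d$ and that
$P(|K|=1)<1$. The second one says that $\sigma^2>0$.

Let $\cX$ be the set of finitely supported $\eta:\zd\to[0,\infty)$. The
sites carry independent Poisson clocks of rate one. When the clock at $z$
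rings, the current configuration $\eta$ is replaced by $\eta^z$, where
\begin{equation}\label{update}
\eta^z_x=\eta_x+\eta_z\,(K-\delta_0)_{x-z},\qquad x\in\zd,
\end{equation}
and a fresh independent copy of $K$ is used at each ring. This defines a
Markov process $(\eta_t)_{t\ge0}$ on $\cX$, with natural filtration
$(\cF_t)$. Its law when started from $\eta$ is $P^\eta$, and
$P=P^{\delta_0}$. The state $0$ is absorbing, and
$\surv=\{\eta_t\ne0\text{ for all }t\ge0\}$.

Two examples are the binary contact path process \cite{Gri83}, in which $K$
is either $0$ or $\delta_0+\delta_e$ for a random neighbor $e$ of the
origin, and the potlatch process \cite{HL81}, in which $K$ is a random
multiple of $k$.

\subsection{The regular and slow growth phases}

The normalized total mass
\[
W_t=e^{-\kappa t}|\eta_t|
\]
is a non-negative martingale (see Section \ref{sec:gen}), so it has an a.s.\
limit $W_\infty$. Growth is called \emph{regular} if $P(W_\infty>0)>0$, and
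\emph{slow} otherwise. In low dimensions only one phase occurs.

\begin{proposition}\label{lowd}
For $d=1,2$, growth is slow.
\end{proposition}

This is classical \cite[Chapter IX]{Lig85}, and \cite{NY10} quotes it from
there. To keep the note self-contained, we give a short proof in Section
\ref{sec:sloc}.

\subsection{Results}

The \emph{replica overlap} of a configuration is
$\cR(\eta)=\|\eta\|^2/|\eta|^2\in[0,1]$, with $\cR(0)=0$. We write
\[
\cR_t=\cR(\eta_t),\qquad I_t=\int_0^t\cR_s\,ds .
\]

\begin{theorem}[\cite{NY10}]\label{loc}
\begin{description}
\item[a)] If growth is regular, then $I_\infty<\infty$ a.s.
\item[b)] If growth is slow, then $\surv=\{I_\infty=\infty\}$ a.s., and
there is a constant $\gamma>0$ such that, a.s.,
\begin{equation}\label{decay}
W_t\le e^{-\gamma I_t}\quad\text{for all sufficiently large }t.
\end{equation}
\end{description}
\end{theorem}

For the second theorem, let $(S_t)$ be the random walk started at the
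origin with generator
\[
L_Sh=s*h-|k|h,\qquad\text{where } s_x=\tfrac12(k_x+k_{-x}).
\]
Let $p_t(x)$ be the probability that $S_t=x$, and put
\[
G(x)=\int_0^\infty p_t(x)\,dt,\qquad
\beta_{x,y}=E[(K-\delta_0)_x(K-\delta_0)_y].
\]
The walk is symmetric, has finite range, and its steps span $\mathbb{R}^d$.
Hence $G(0)=\infty$ for $d\le2$, and $G$ is finite for $d\ge3$
\cite[Chapter II]{Spi76}.

\begin{theorem}[\cite{NY10}]\label{sloc}
Assume one of the following:
\begin{description}
\item[a)] $d=1,2$;
\item[b)] $d\ge3$, growth is slow, and
\begin{equation}\label{cond}
\sum_{x,y}G(x-y)\beta_{x,y}>2 .
\end{equation}
\end{description}
Then, for some constant $c\in(0,1]$,
\[
\surv=\Big\{\int_0^\infty\one\{\cR_t\ge c\}\,dt=\infty\Big\}\quad\text{a.s.}
\]
\end{theorem}

\noindent{\bf Remarks:} {\bf 1)} Our proof of Theorem \ref{sloc} adapts the
classical second moment method \cite{HL81}, \cite[Chapter IX]{Lig85}. When
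the sum in (\ref{cond}) is less than $2$, that method proves regular growth
by means of a kernel $1+aG$ with $a>0$, as recalled in \cite{NY10}. Under
(\ref{cond}), the equation for $a$ has a negative solution. The resulting
quadratic form is no longer positive, but it is still comparable with
$|\eta|^2$ where the overlap is small. The new step is to truncate this form
and apply Lemma \ref{criterion} to it.

\smallskip\noindent{\bf 2)} The other ingredients have known sources. Testing
the population against a cut-off Green function is the idea of
\cite{CH02,CH06,NY10}. Fractional moments, which give (\ref{decay}), are a
standard tool for slow growth \cite{Lig85,CSY03}. The case $V=|\eta|^2$ of
Lemma \ref{criterion} is in \cite{NY10}, with a different proof, and its
discrete-time analogue is in \cite{Yo10}. The identity
$\surv=\{W_\infty>0\}$ in the regular phase goes back to \cite{Gri83}.

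\smallskip\noindent{\bf 3)} In \cite{NY10}, Theorem \ref{sloc} is deduced from
the estimate
\begin{equation}\label{quant}
\liminf_{t\to\infty}\frac1{I_t}\int_0^t\cR_s^{3/2}\,ds\ge c'
\quad\text{a.s.\ on }\surv,
\end{equation}
where $c'>0$ is a constant. We do not need it, but Section \ref{sec:quant}
shows that our argument gives it too.

\subsection{Generator description of the process}\label{sec:gen}

Only clocks at occupied sites have an effect, and each ring occupies a
bounded number of new sites. So the number of effective rings is dominated
by a linear birth process, and $(\eta_t)$ is a non-explosive jump process.
Its generator is
\[
LF(\eta)=\sum_z E\big[F(\eta^z)-F(\eta)\big],
\]
where the expectation is over $K$ in (\ref{update}).

Let $F,f:\cX\to\mathbb{R}$ be measurable, with $f$ bounded and
$0\le F(\eta)\le C(1+|\eta|^2)$. Up to the $n$-th effective ring, both
$|\eta_t|$ and the jump rate are bounded. Dynkin's formula up to that time
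and Fatou's lemma give the usual implication
\begin{equation}\label{dynkin}
LF\le fF\quad\Longrightarrow\quad
F(\eta_t)\exp\Big(-\int_0^tf(\eta_s)\,ds\Big)\ \text{ is a supermartingale,}
\end{equation}
under every $P^\eta$. If $LF=fF$, this process is a local martingale.

From (\ref{update}) we read off
\begin{equation}\label{jump}
|\eta^z|=|\eta|+(|K|-1)\eta_z,\qquad |\eta^z-\eta|\le b\,\eta_z,
\end{equation}
and therefore
\begin{equation}\label{mass}
L|\eta|=\kappa|\eta|,\qquad
L|\eta|^2=2\kappa|\eta|^2+\sigma^2\|\eta\|^2=(2\kappa+\sigma^2\cR)|\eta|^2 .
\end{equation}
Thus $W_t$ is a local martingale and $e^{-\sigma^2t}W_t^2$ is a
supermartingale. It follows that $W_t$ is a true martingale.

\section{Proofs}

\subsection{Proof of Theorem \ref{loc}}

We use L\'evy's zero-one law in the following form. Let
$B_0\supset B_1\supset\cdots$ be events in $\cF_\infty$ and let
$\varepsilon>0$. Then
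\begin{equation}\label{levy}
P(B_n\,|\,\cF_n)\ge\varepsilon\ \text{ on }\{\eta_n\ne0\}\text{ for all }n
\quad\Longrightarrow\quad \surv\subset\bigcap_nB_n\ \text{ a.s.}
\end{equation}
Indeed, on the event of survival we have
$\one_{B_m}=\lim_nP(B_m|\cF_n)\ge\varepsilon$ a.s.\ for each $m$.

The next lemma is the common source of both theorems.

\begin{lemma}\label{criterion}
Let $V,f:\cX\to[0,\infty)$ be measurable, with $f$ bounded, and suppose that
\begin{equation}\label{lyap}
\tfrac12|\eta|^2\le V(\eta)\le|\eta|^2,\qquad LV\le(2\kappa+f)V .
\end{equation}
If growth is slow, then $A_t=\int_0^tf(\eta_s)\,ds$ satisfies
$A_\infty=\infty$ a.s.\ on $\surv$.
\end{lemma}

\begin{pf}
Start the process from any $\eta\neq0$, and let
$\tau=\inf\{t:A_t\ge1\}\le\infty$. By (\ref{dynkin}),
$e^{-2\kappa t-A_t}V(\eta_t)$ is a supermartingale. For $t\le\tau$ it is at
least $W_t^2/(2e)$, so $E^\eta[W_{t\wedge\tau}^2]\le2e|\eta|^2$. The
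martingale $W_{t\wedge\tau}$ therefore converges in $L^2$, and
\begin{equation}\label{moments}
E^\eta[W_\tau]=|\eta|,\qquad E^\eta[W_\tau^2]\le2e|\eta|^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $P^\eta(W_\tau>0)\ge1/(2e)$. If
$W_\tau>0$, then either $\tau<\infty$ or $W_\infty>0$. By the Markov
property, the events
\[
B_n=\{A_\infty\ge A_n+1\}\cup\{W_\infty>0\}
\]
thus satisfy the hypothesis of (\ref{levy}) with $\varepsilon=1/(2e)$. Their
intersection is $\{A_\infty=\infty\}\cup\{W_\infty>0\}$, and
$P(W_\infty>0)=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{loc}]
For $-1\le u\le b-1$ we have
\[
\sqrt{1+u}=1+\frac u2-\frac{u^2}{2(1+\sqrt{1+u})^2}\le1+\frac u2-\frac{u^2}{8b}.
\]
Take $u=(|K|-1)\eta_z/|\eta|$, average over $K$ and sum over $z$. With
$\gamma=\sigma^2/(8b)$, this gives
$L|\eta|^{1/2}\le(\kappa/2-\gamma\cR)|\eta|^{1/2}$. By (\ref{dynkin}),
\begin{equation}\label{half}
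W_t^{1/2}e^{\gamma I_t}\ \text{ is a non-negative supermartingale.}
\end{equation}
Hence $\sup_tW_te^{2\gamma I_t}<\infty$ a.s. So, a.s.\ on
$\{I_\infty=\infty\}$, we have $W_\infty=0$ and (\ref{decay}) holds. On the
event of extinction, $W_t=\cR_t=0$ for large $t$, so $I_\infty<\infty$ and
(\ref{decay}) is trivial.

\smallskip
a) Let $\eta_x>0$. Run with the same clocks and the same copies of $K$, the
process started from $\eta$ dominates the one started from $\eta_x\delta_x$.
By scaling and translation, $P^\eta(W_\infty>0)\ge P(W_\infty>0)>0$ for all
$\eta\ne0$. Now (\ref{levy}) with $B_n=\{W_\infty>0\}$ gives
$\surv\subset\{W_\infty>0\}\subset\{I_\infty<\infty\}$ a.s.

\smallskip
b) By (\ref{mass}), Lemma \ref{criterion} applies with $V=|\eta|^2$ and
$f=\sigma^2\cR$. Thus $I_\infty=\infty$ a.s.\ on $\surv$, and the remaining
assertions were proved above.
\end{pf}

\subsection{Proof of Theorem \ref{sloc}}\label{sec:sloc}

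For $\lambda>0$ and finitely supported $\xi:\zd\to\mathbb{R}$, define
\[
g(x)=\int_0^\infty e^{-\lambda t}p_t(x)\,dt,\qquad
Q(\xi)=\langle g*\xi,\xi\rangle,\qquad
\beta(\lambda)=E[Q(K-\delta_0)]=\sum_{x,y}g(x-y)\beta_{x,y}.
\]
The function $g$ is even and solves $L_Sg=\lambda g-\delta_0$. Since
$\langle p_t*\xi,\xi\rangle=\|p_{t/2}*\xi\|^2\in[0,\|\xi\|^2]$, we have
\begin{equation}\label{Qbound}
0\le Q(\xi)\le\|\xi\|^2/\lambda,\qquad 0\le g(x)\le g(0).
\end{equation}
The last inequality is $Q(\delta_0-\delta_x)\ge0$.

\begin{lemma}\label{resolvent}
For every $\lambda>0$,
\begin{align}
LQ(\eta)&=2(\kappa+\lambda)Q(\eta)+(\beta(\lambda)-2)\|\eta\|^2,\label{LQ}\\
\beta(\lambda)&\ge\sigma^2g(0)-2b.\label{beta}
\end{align}
\end{lemma}

\begin{pf}
Expanding $Q(\eta^z)$ by (\ref{update}) and summing over $z$ gives
\[
LQ(\eta)=2\langle g*(k-\delta_0)*\eta,\eta\rangle+\beta(\lambda)\|\eta\|^2 .
\]
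A quadratic form depends only on the even part of its convolution kernel.
The even part of $g*(k-\delta_0)$ is
$s*g-g=L_Sg+\kappa g=(\kappa+\lambda)g-\delta_0$, which proves (\ref{LQ}).

Next write $K-\delta_0=(|K|-1)\delta_0+D$ with
$D=\sum_xK_x(\delta_x-\delta_0)$. Expanding $Q$ and dropping $Q(D)\ge0$, we
get
\[
Q(K-\delta_0)\ge(|K|-1)^2g(0)-2b\sum_xK_x\,(g(0)-g(x)).
\]
The expectation of the last sum is $-L_Sg(0)=1-\lambda g(0)\le1$. This
proves (\ref{beta}).
\end{pf}

\begin{pf}[Proof of Proposition \ref{lowd}]
Let $U(\eta)=(1+g(0))|\eta|^2-Q(\eta)$. Then $U(\delta_0)=1$, and
$U(\eta)\ge|\eta|^2$ by (\ref{Qbound}). Put $C=\sigma^2+2b+2$, which does not
depend on $\lambda$. By (\ref{mass}) and Lemma \ref{resolvent},
\[
LU\le2\kappa U+C\|\eta\|^2\le(2\kappa+C\cR)U .
\]
Hence the supermartingale $e^{-2\kappa t-CI_t}U(\eta_t)$ converges a.s.\ to
a limit of mean at most $1$. By (\ref{Qbound}), it is bounded below by
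$(1+g(0)-\cR_t/\lambda)W_t^2e^{-CI_t}$.

Suppose that growth is regular. By Theorem \ref{loc}a), $I_\infty<\infty$
a.s., so that $\liminf_t\cR_t=0$. It follows that
\[
(1+g(0))\,E\big[W_\infty^2e^{-CI_\infty}\big]\le1 .
\]
The expectation is positive, while $g(0)\uparrow G(0)=\infty$ as
$\lambda\downarrow0$. This is a contradiction.
\end{pf}

It remains to find the right function $V$ for Lemma \ref{criterion}.

\begin{lemma}\label{trunc}
Suppose that $\beta(\lambda)>2$ for some $\lambda>0$. Then there are a
function $V$ and constants $c\in(0,1)$, $M>0$ such that (\ref{lyap}) holds
with $f=M\one\{\cR\ge c\}$.
\end{lemma}

\begin{pf}[Proof of Theorem \ref{sloc}]
Let $\lambda\downarrow0$. In case a), $\beta(\lambda)\to\infty$ by
(\ref{beta}), and growth is slow by Proposition \ref{lowd}. In case b),
$\beta(\lambda)$ tends to the sum in (\ref{cond}), since only finitely many
$\beta_{x,y}$ are non-zero. In both cases, Lemmas \ref{trunc} and
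\ref{criterion} give $\int_0^\infty\one\{\cR_t\ge c\}\,dt=\infty$ a.s.\ on
$\surv$. On the event of extinction the integral is finite.
\end{pf}

\subsection{Proof of Lemma \ref{trunc}}

Put $a=\sigma^2/(\beta(\lambda)-2)>0$ and
\[
H(\eta)=|\eta|^2-aQ(\eta),\qquad V(\eta)=\max\big\{H(\eta),\tfrac12|\eta|^2\big\}.
\]
Clearly $\frac12|\eta|^2\le V\le|\eta|^2$. By the choice of $a$, the terms
$\|\eta\|^2$ in (\ref{mass}) and (\ref{LQ}) cancel, so
\begin{equation}\label{LH}
LH=2\kappa H-2a\lambda Q\le2\kappa H .
\end{equation}
Choose $c\in(0,1)$ so small that $2a(1+b)^2c\le\lambda(1-\sqrt c)^2$.

\smallskip
\emph{Suppose that $\cR(\eta)<c$.} Then
$\eta_z\le\|\eta\|\le\sqrt c\,|\eta|$ for all $z$. Let $\zeta$ be $\eta$ or
any of the configurations $\eta^z$. By (\ref{jump}),
\[
\|\zeta\|\le(1+b)\sqrt c\,|\eta|,\qquad|\zeta|\ge(1-\sqrt c)|\eta| .
\]
With (\ref{Qbound}) this gives $aQ(\zeta)\le\frac12|\zeta|^2$, that is,
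$V(\zeta)=H(\zeta)$. Hence $LV(\eta)=LH(\eta)\le2\kappa V(\eta)$ by
(\ref{LH}).

\smallskip
\emph{Suppose that $\cR(\eta)\ge c$.} Here a crude bound is enough. By
(\ref{Qbound}) and (\ref{jump}),
\[
|Q(\eta^z)-Q(\eta)|=|\langle g*(\eta^z-\eta),\eta^z+\eta\rangle|
\le g(0)\,b(2+b)\,\eta_z|\eta| .
\]
The same bound, with $1$ in place of $g(0)$, holds for the increment of
$|\eta|^2$. Therefore $|V(\eta^z)-V(\eta)|\le C_1\eta_z|\eta|$, where
$C_1=(1+ag(0))\,b(2+b)$. Summing over $z$ gives
$LV(\eta)\le C_1|\eta|^2\le2C_1V(\eta)$.

\smallskip
Thus (\ref{lyap}) holds with $M=2C_1+2|\kappa|$. \hfill$\Box$

\subsection{Proof of (\ref{quant})}\label{sec:quant}

The two theorems are now proved, and this section only justifies Remark 3).
Assume the hypotheses of Theorem \ref{sloc}. Take $f=M\one\{\cR\ge c\}$ from
Lemma \ref{trunc}, and let $A_t$ and $\tau$ be as in Lemma \ref{criterion}.
Fix $N$ with $\sqrt2\,e^{-\gamma N}\le1/(16e)$.

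Let $|\eta|=1$. By (\ref{moments}) and the Paley--Zygmund inequality,
$P^\eta(W_\tau\ge\frac12)\ge1/(8e)$. On this event $\tau<\infty$ a.s.,
because $P^\eta(W_\infty=0)=1$ by linearity. By (\ref{half}) and Markov's
inequality, $P^\eta(W_\tau\ge\frac12,\,I_\tau\ge N)\le1/(16e)$. Hence
\[
P^\eta(\tau<\infty,\ I_\tau<N)\ge1/(16e),
\]
and by scaling this holds for all $\eta\ne0$.

Let $\theta_j=\inf\{t:I_t\ge jN\}$. By Theorem \ref{loc}b), these times are
a.s.\ finite on $\surv$. The event
$E_j=\{\theta_j<\infty,\ A_{\theta_{j+1}}\ge A_{\theta_j}+1\}$ belongs to
$\cF_{\theta_{j+1}}$, and the strong Markov property gives
$P(E_j|\cF_{\theta_j})\ge1/(16e)$ a.s.\ on $\surv$. By the strong law for
bounded martingale differences, $\liminf_nA_{\theta_n}/n\ge1/(16e)$ a.s.\ on
$\surv$. For $\theta_n\le t<\theta_{n+1}$ we have $A_t\ge A_{\theta_n}$ and
$I_t\le(n+1)N$, so $\liminf_tA_t/I_t\ge1/(16eN)$ there. Since
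$f\le Mc^{-3/2}\cR^{3/2}$, the estimate (\ref{quant}) follows. \hfill$\Box$

\end{document}
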